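# Sharp minimax Hamming risk for sparsifiable designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study variable selection in the Gaussian linear model with rare and weak signals, when the Gram matrix is dense but sparsifiable. Ke, Jin and Fan (2014) treated the minimax Hamming risk of this problem up to a factor $p^{o(1)}$ and an additive $o(1)$. We determine it up to a factor $1+o(1)$ at every point of the phase space, and attain it in polynomial time. The result covers every design in their main theorem and needs no known filter and no eigenvalue condition. Under a sparse eigenvalue condition, their upper bound on the signal strength is also removed. For Toeplitz designs, the risk is asymptotic to $C^*p^{1-\rho^*}(\log p)^{-1/2}$ or to $C^*p^{1-\rho^*}$, and we study $C^*$ through a variational problem over stationary priors. For long-memory designs we obtain a closed form in part of the phase space. We also show that adding a low-rank component to a Toeplitz Gram matrix leaves even the constant unchanged.

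*Key words and phrases.* Hamming distance, least favorable prior, long memory, rare and weak signals, sharp minimaxity, variable selection.

## 1. Introduction

We observe
$$Y=X\beta+z,\qquad z\sim N(0,I_n),$$
where $X$ is known, with columns $x_1,\dots,x_p$ and Gram matrix $G=X^\top X$. The aim is to recover the signs of $\beta$. For fixed $\vartheta\in(0,1)$, $r>0$ and $a\in[1,\infty]$, the signals follow the rare and weak model
$$\beta_j=\tau b_j\mu_j,\qquad b_j\overset{\rm iid}{\sim}{\rm Bernoulli}(\varepsilon),\qquad \varepsilon=p^{-\vartheta},\qquad \tau=\sqrt{2r\log p}.$$
Here $\mu$ is an unknown nonrandom vector with entries in $\mathbb A_a=\{x\in\mathbb R:1\le|x|\le a\}$. The Hamming risk and its minimax value are
$$H_p(\hat\beta;\mu)=\sum_{j=1}^pP(\operatorname{sgn}\hat\beta_j\ne\operatorname{sgn}\beta_j),\qquad \operatorname{Hamm}_p^*(a)=\inf_{\hat\beta}\sup_{\mu\in\mathbb A_a^p}H_p(\hat\beta;\mu),$$
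where procedures may be randomized.

### 1.1. Limitation of rate optimality

Hamming rates for rare and weak signals were developed by Genovese et al. (2012), Ji and Jin (2012) and Jin, Zhang and Zhang (2014) for sparse Gram matrices. Ke, Jin and Fan (2014), hereafter KJF, passed to dense ones. Their Theorem 2.2 assumes that:

- $a$ is finite;
- $G$ has polynomial off-diagonal decay and sparse eigenvalues bounded below;
- a known linear filter $D$, whose polynomial has no root in the open unit disc, satisfies $|(DG)_{jk}|\le A_0(1+|j-k|)^{-\alpha}$ with $\alpha>1$;
- $DGD^\top$ satisfies a further eigenvalue condition.

It bounds the maximal risk of their procedure CASE by
$$p^{o(1)}\Big[p^{1-(m+1)\vartheta}+\sum_jp^{-\rho_j^*}\Big]+o(1),\tag{1.1}$$
where $m$ is the screening order and the $\rho_j^*$ are local testing exponents. The first factor may exceed every power of $\log p$, and the last term hides the risk throughout the region of exact recovery. KJF also leave open the removal of the cap on $a$, and what to do when no filter is known.

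Sharp results are available for the sequence model [Butucea et al. (2018, 2023)]. Ndaoud and Tsybakov (2020) treat independent Gaussian designs, and Ke and Wang (2022) compute exponents for several methods under blockwise designs. We know of no earlier result giving the minimax constant for the designs of KJF.

### 1.2. Objective of the study

We prove four results.

- For a class containing all designs in KJF's theorem, $\operatorname{Hamm}_p^*(a)$ is asymptotic to the value of a linear program, whose solution gives a sharp minimax selector (Theorem 2.1).
- When $1<r/\vartheta<3+2\sqrt2$, the risk has a closed form for all those designs (Theorem 2.2).
- For Toeplitz designs, the suitably normalized risk converges for every $(\vartheta,r,a)$ (Theorem 2.3).
- Adding a component of rank polynomially smaller than the number of signals does not change this limit (Theorem 2.4).

The new difficulty is that one coefficient $\mu_j$ takes part in several kinds of selection error, which call for different least favorable values. This conflict does not affect the exponent, but it affects the constant. Both the prior and the selector must therefore be optimized jointly over the coordinates.

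The reduction to small groups of signals, and the use of filtering and patching, are due to Jin, Zhang and Zhang (2014) and KJF. We also use the classical closest-point test between convex sets of Gaussian means; see Goldenshluger, Juditsky and Nemirovski (2015).

### 1.3. Content and notation

Section 2 states the results and Section 3 discusses them. Proofs are in Appendices A–C.

Write $L=\log p$, and let $\bar\Phi$ be the standard normal tail. For a vector $\theta$, $|\theta|$ is the number of nonzero entries, and $\theta_I$ is its restriction to $I$, padded with zeros when needed. The matrix $X_I$ consists of the columns in $I$, and $\Pi_I$ projects onto their span. We put $P_\theta=N(\tau X\theta,I_n)$ and write $\mathbf 1_j$ for the $j$th unit vector.

## 2. Main results

### 2.1. Sparsifiability without a filter

We use the following conditions, for all large $p$.

- **(C1)** $G_{jj}=1$ and $|G_{jk}|\le A_1(1+|j-k|)^{-\gamma}$ for some $A_1,\gamma>0$.
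- **(C2)** For some $c>0$ there is $W=[w_1,\dots,w_p]$ with $\|w_j-x_j\|+\varepsilon\|X^\top w_j\|_1\le p^{-c}$ for all $j$.
- **(C3)** For each fixed $k$, the eigenvalues of the $k\times k$ principal submatrices of $G$ are bounded away from zero.

Condition (C1) is that of KJF, and (C3) is needed only when $a=\infty$. Each $w_j$ can be found from $X$ by convex minimization. These vectors resemble the relaxed projections of Zhang and Zhang (2014).

**Lemma 2.1.** *Under (C1), each of the following implies (C2):*

*(a) there is a filter $D$ as in Section 1.1;*

*(b) $G_{jk}=g_{|j-k|}$ for a fixed sequence with $\sum_k|g_{k+1}-g_k|<\infty$;*

*(c) $\gamma>1-\vartheta$.*

### 2.2. Local models and the lower bound

Fix an integer $K$ and let $I_j=\{1\le k\le p:|k-j|\le K\}$. In the *local model* at $j$ we observe $X\beta_{I_j}+z$. If $\mu$ has law $\nu$, independently of $b$, let $B_j(\nu)$ be the Bayes error probability for $\operatorname{sgn}\beta_j$ in this model. Put
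$$\mathcal B_p(a)=\sup_\nu\sum_{j=1}^pB_j(\nu),$$
where the supremum is over all laws on $\mathbb A_a^p$.

A *pattern* is a vector $\sigma$ with entries in $\{-1,0,1\}$. Let $\Theta_\sigma$ be the convex polyhedron of vectors with sign vector $\sigma$ and nonzero entries in $\mathbb A_a$. A *pair* $e=\{\sigma,\sigma'\}$ consists of two distinct patterns, labelled so that $|\sigma|\le|\sigma'|$. Let $\varpi_e$ be the squared distance between $X\Theta_\sigma$ and $X\Theta_{\sigma'}$, attained at $\theta_e\in\Theta_\sigma$ and $\theta_e+d_e\in\Theta_{\sigma'}$. Define
$$Q_e(u,v)=\int\min\{u\varepsilon^{|\sigma|}dP_{\theta_e},\,v\varepsilon^{|\sigma'|}dP_{\theta_e+d_e}\},\qquad Q_e=Q_e(1,1),$$
$$\rho_e=\max_{0\le t\le1}\big\{\vartheta[(1-t)|\sigma|+t|\sigma'|]+t(1-t)r\varpi_e\big\}.\tag{2.1}$$
Chernoff's bound gives $Q_e\le p^{-\rho_e}$.

Call $e$ *regular* if $r\varpi_e>(|\sigma'|-|\sigma|)\vartheta$. The maximizer in (2.1) is then
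$$t_e=\frac12+\frac{(|\sigma'|-|\sigma|)\vartheta}{2r\varpi_e}<1,\quad\text{and}\quad \rho_e=\vartheta|\sigma|+t_e^2r\varpi_e=\vartheta|\sigma'|+(1-t_e)^2r\varpi_e.\tag{2.2}$$
For fixed $\varpi_e$ and $u,v>0$, put $\Delta=\tau\sqrt{\varpi_e}$ and $\lambda=\log(u/v)$. Mills' ratio gives
$$\begin{aligned}Q_e(u,v)&=u\varepsilon^{|\sigma|}\bar\Phi(t_e\Delta+\lambda/\Delta)+v\varepsilon^{|\sigma'|}\bar\Phi((1-t_e)\Delta-\lambda/\Delta)\\&\sim\frac{u^{1-t_e}v^{t_e}\,p^{-\rho_e}}{2t_e(1-t_e)\sqrt{\pi r\varpi_eL}}.\end{aligned}\tag{2.3}$$
If $e$ is not regular, then $\rho_e=\vartheta|\sigma'|$ and $\varepsilon^{|\sigma'|}/2\le Q_e\le\varepsilon^{|\sigma'|}$.

Let $\mathcal P_j$ be the set of pairs supported in $I_j$ with $\sigma_j\ne\sigma'_j$, and put $q_j=\max_{e\in\mathcal P_j}Q_e$.

**Lemma 2.2.** *For fixed $K$, uniformly over all designs and all $a\in[1,\infty]$,*
$$\operatorname{Hamm}_p^*(a)\ge(1-o(1))\mathcal B_p(a),\qquad \mathcal B_p(a)\asymp\sum_jq_j.$$

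### 2.3. The window rule

Let $A=a$ if $a<\infty$, and $A=L$ otherwise. Put $\mathbb A^\circ=\{x\in\mathbb A_A:|x|\in1+L^{-6}\mathbb Z\}$, and call the elements of $(\mathbb A^\circ\cup\{0\})^{I_j}$ *grid vectors*. The score of a grid vector at $u\in\mathbb R^{I_j}$ is
$$\Lambda(\theta;u)=\tau\theta^\top u-\tfrac12\tau^2\theta^\top G\theta-|\theta|\vartheta L.$$
A sign $s\in\{-1,0,1\}$ is *eligible* at $u$ if some grid vector with $\operatorname{sgn}\theta_j=s$ has score within $\sqrt L$ of the maximum.

To form $[u]$, add independent Laplace variables of scale $L^{-4}$ to the entries of $u$, and round to the nearest point of $(L^{-4}\mathbb Z\cap[-L^2,L^2])^{I_j}$. As in Dwork et al. (2006), the noise makes probabilities stable in a multiplicative sense. A *table* $\phi_j$ assigns to each point of this finite set a distribution on the signs eligible there.

- *Design step.* Let $R_j(\phi_j,\mu)$ be the probability that a sign drawn from $\phi_j$ at $[U_j^0]$ differs from $\operatorname{sgn}\beta_j$, where $U_j^0=X_{I_j}^\top(X\beta_{I_j}+z)$. Choose tables that minimize, within a factor $1+o(1)$,
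$$V(\phi)=\max_{\mu\in(\mathbb A^\circ)^p}\sum_jR_j(\phi_j,\mu).$$
This is a linear program (Lemma A.1).
- *Selection step.* If $a<\infty$, let $U_j=W_{I_j}^\top Y$. Draw $\hat\beta_j\in\{-1,0,1\}$ from $\phi_j$ at $[U_j]$.

If $a=\infty$, we first fold large signals into the range of the tables. Take the pilot estimate $\tilde\beta$ of Lemma A.3, draw $\omega$ uniformly from $[0,1)$, and let
$$\chi(x)=\operatorname{sgn}(x)\,\tfrac A4\big(\lfloor4|x|/A-\omega\rfloor-1\big)_+.$$
With $I=I_j$ and $\chi$ applied entrywise, the selection step uses
$$U_j=W_I^\top(Y-X\tilde\beta)+G_{II}\big(\tilde\beta_I-\tau\chi(\tilde\beta_I/\tau)\big).\tag{2.4}$$

### 2.4. Upper bound and sharp optimality

**Theorem 2.1.** *Fix $\vartheta\in(0,1)$, $r>0$ and $a\in[1,\infty]$. Assume (C1) and (C2), and also (C3) if $a=\infty$. For every sufficiently large fixed $K$, the window rule satisfies*
$$\sup_{\mu\in\mathbb A_a^p}H_p(\hat\beta;\mu)\ \sim\ \operatorname{Hamm}_p^*(a)\ \sim\ \mathcal B_p(a)\ \asymp\ \sum_jq_j.$$
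*The rule runs in polynomial time. For $a<\infty$ it takes $p(\log p)^{O(1)}$ operations, given $G$ and $W^\top Y$.*

*Under (C1)–(C3), there is also a constant $C$ such that, for every large fixed $A$,*
$$\operatorname{Hamm}_p^*(A)\le\operatorname{Hamm}_p^*(\infty)\le(1+C/A+o(1))\operatorname{Hamm}_p^*(A).\tag{2.5}$$

KJF's exponent $\rho_j^*$ is the minimum of $\rho_e$ over all pairs whose joint support contains $j$. Hence $q_j\le p^{-\rho_j^*}$, and the window rule obeys (1.1) with a constant factor and neither remainder term.

**Remark.** A matching lower bound needs the restriction $\sigma_j\ne\sigma_j'$. Take $\vartheta=1/4$, $r=4$, and $G$ equal to the identity except that $G_{12}=G_{21}=0.9$. The supports $\{1,j\}$ and $\{2,j\}$ give $\rho_j^*\le0.7$, so $\sum_jp^{-\rho_j^*}\to\infty$. Yet thresholding the coordinates $j\ge3$ and setting $\hat\beta_1=\hat\beta_2=0$ has risk $o(1)$.

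When errors between patterns of size at most one dominate, the risk is explicit.

**Theorem 2.2.** *Under the conditions of Theorem 2.1, suppose that $r>\vartheta$ and that $\max_{j\ne k}|G_{jk}|$ is bounded away from $1$. With $t=(r+\vartheta)/(2r)$, let*
$$M_p=\frac{2^{-t}}{t(1-t)}\frac{p^{1-rt^2}}{\sqrt{\pi r\log p}}+4\varepsilon\sum_{j<k:\ |G_{jk}|>1/2}\bar\Phi\Big(\tau\sqrt{(1-|G_{jk}|)/2}\Big).$$
*Then $\operatorname{Hamm}_p^*(a)=(1+o(1))M_p+O(p^{1-2\vartheta})$. In particular, $\operatorname{Hamm}_p^*(a)\sim M_p$ if $r/\vartheta<3+2\sqrt2$.*

### 2.5. The constant for Toeplitz designs

Let $G_{jk}=g_{|j-k|}$ for a fixed sequence $(g_k)$, and let $a<\infty$. Patterns and pairs now make sense on $\mathbb Z$, with finite supports. Let $\rho^*=\inf_e\rho_e$, and let $\mathcal D$ be the set of pairs attaining $\rho^*$, up to translation. By Lemma B.2, $\mathcal D$ is finite and nonempty, and each $d_e$ is unique. Let $h_e$ be the number of coordinates at which $\sigma$ and $\sigma'$ differ.

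For a law $\nu$ of $\mu$, let $\nu_\sigma$ be the law of $\mu_{\operatorname{supp}\sigma}$ restricted to $\Theta_\sigma$. Let $u_e$ and $v_e$ be the densities of $\nu_\sigma$ and of $\nu_{\sigma'}$ translated by $-d_e$, with respect to a common dominating measure $\mathsf m$. For regular $e$, put
$$\mathcal H_e(\nu)=\int u_e^{1-t_e}v_e^{t_e}\,d\mathsf m.$$

**Theorem 2.3.** *Let $G$ be Toeplitz as above and satisfy (C1) and (C2). Below, $0<C^*<\infty$, and suprema are over stationary laws on $\mathbb A_a^{\mathbb Z}$.*

*(i) If all pairs in $\mathcal D$ are regular, then*
$$\operatorname{Hamm}_p^*(a)\sim C^*\frac{p^{1-\rho^*}}{\sqrt{\log p}},\qquad C^*=\sup_\nu\sum_{e\in\mathcal D}\frac{h_e\,\mathcal H_e(\nu)}{2t_e(1-t_e)\sqrt{\pi r\varpi_e}}.$$

*(ii) Otherwise $\rho^*=m\vartheta$ for an integer $m$, and $\operatorname{Hamm}_p^*(a)\sim C^*p^{1-m\vartheta}$. The constant $C^*$ lies between the left and right limits at $u=\vartheta/r$ of*
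$$F(u)=\sup_\nu\sum_{e\in\mathcal D\text{ not regular}}h_e\,\nu_{\sigma'}\{\theta:\operatorname{dist}^2(X\theta,X\Theta_\sigma)\le u\}.$$

*(iii) The exponent $\rho^*$ and the applicable case are the same for all large $a$. The same asymptotics hold for $a=\infty$, with constant $\lim_{a\to\infty}C^*$.*

The function $F$ is monotone, and there are only countably many possibilities for $\mathcal D$. So in case (ii), $C^*=F(\vartheta/r)$ for all but countably many values of $\vartheta/r$.

### 2.6. Application to long-memory time series

The FARIMA$(0,\varphi,0)$ design, $0<\varphi<1/2$, has spectral density proportional to $|1-e^{ix}|^{-2\varphi}$. Its correlations decrease, with $g_1=\varphi/(1-\varphi)$ and $g_k\asymp k^{2\varphi-1}$. Thus Lemma 2.1(b) applies.

**Corollary 2.1.** *For this design, case (i) of Theorem 2.3 holds whenever $r>\vartheta$. If moreover $\min\{rt^2,\vartheta+r(1-g_1)/2\}<2\vartheta$, with $t=(r+\vartheta)/(2r)$, then for every $a\in[1,\infty]$,*
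$$\operatorname{Hamm}_p^*(a)\sim\frac{p}{\sqrt{\pi r\log p}}\left[\frac{2^{-t}}{t(1-t)}\,p^{-rt^2}+\sqrt{\frac8{1-g_1}}\;p^{-\vartheta-r(1-g_1)/2}\right].$$

### 2.7. Application to factor models

KJF list factor models among the sparsifiable designs, but their theorem does not cover them. In the next result, $G$ need not have any decay or a unit diagonal.

**Theorem 2.4.** *Let $a>1$, let $G^0$ be as in Theorem 2.3, and let $G-G^0$ be positive semidefinite of rank at most $p^{1-\vartheta-c}$ for some $c>0$. Then the ratio of the minimax risks for $G$ and $G^0$ tends to $1$.*

This also shows that (C2) cannot be dropped from Theorem 2.1. Let $G=(I_p+ZZ^\top)/2$, where the rows of $Z$ are independent uniform unit vectors in dimension $\lceil p^{(1-\vartheta)/2}\rceil$. With high probability, the off-diagonal entries are at most $p^{-(1-\vartheta)/5}$. Then (C1) and (C3) hold, and $\sum_jq_j$ has the order of the orthogonal risk at strength $r$. By Theorem 2.4 applied to $2G$, the true risk is the orthogonal risk at strength $r/2$. This is polynomially larger when $r>\vartheta$.

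## 3. Discussion

Theorem 2.1 gives the first-order minimax risk in the whole setting of KJF's main theorem. Several questions remain.

Like CASE, the window rule is tuned with $(\vartheta,r)$, and we do not prove sharp adaptation. Its running time contains a large power of $\log p$, so we make no claim about its practical speed. On the countably many exceptional rays of Theorem 2.3(ii), we prove that the constant exists but only bracket its value. The change-point design, which KJF handle by a separate theorem, is not treated here.

## Appendix A: Proof of Theorem 2.1

### A.1. Proof of Lemma 2.1

If a vector $u$ is supported on an interval of length $O(k)$ and $\|u\|_\infty=O(1/k)$, then (C1) gives
$$\|Xu\|^2=O(k^{-\min(\gamma,1/2)}).\tag{A.1}$$

(a) Write $D=\prod_{i=1}^h(I_p-\lambda_i\mathsf T)$, where $\mathsf T$ is the upper shift matrix and $|\lambda_i|\le1$. With $k=\lceil p^{\vartheta/(2h)}\rceil$, define real polynomials $u$ and $q$ by
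$$1-u(x)=\prod_i\Big[1-\frac1k\sum_{l=1}^k(\lambda_ix)^l\Big]=q(x)\prod_i(1-\lambda_ix).$$
The coefficients of $q$ have absolute sum at most $k^h$. The polynomial $u$ has degree at most $hk$ and coefficients bounded by $2^h/k$. Let $W=X(I_p-u(\mathsf T))^\top$. Then $W^\top X=q(\mathsf T)DG$ has absolute row sums $O(p^{\vartheta/2})$, and (A.1) bounds $\|w_j-x_j\|$.

(b) Take $k=\lceil p^{\vartheta/2}\rceil$ and $w_j=x_j-k^{-1}\sum_{l=1}^kx_{j\pm l}$, on a side where these columns exist. Then $\|X^\top w_j\|_1=O(k)$, and (A.1) applies.

(c) Take $W=X$. ∎

### A.2. Proof of Lemma 2.2

Cut the indices into consecutive blocks of length $M=\lceil\varepsilon^{-1/2}\rceil$, at one of $M$ possible offsets. Given $\nu$, use the prior with the same block marginals and independent blocks.

Suppose $I_j$ lies in one block, and reveal $\beta$ outside $I_j$. This leaves the local model. With probability at least $1-M\varepsilon$, the block has no signal outside $I_j$. On that event the revealed values say nothing about $\beta_{I_j}$. So the error probability at $j$ is at least $(1-M\varepsilon)B_j(\nu)$. Averaging over offsets gives
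$$\operatorname{Hamm}_p^*(a)\ge(1-M\varepsilon)(1-2K/M)\sum_jB_j(\nu).$$

For the second claim, use the sufficient statistic $y=\Pi_{I_j}(X\beta_{I_j}+z)/\tau$. Let $f_\sigma(y)$ be its density jointly with the event $\operatorname{sgn}\beta_{I_j}=\sigma$. Then
$$B_j(\nu)=\int\Big[\sum_\sigma f_\sigma-\max_s\sum_{\sigma_j=s}f_\sigma\Big].\tag{A.2}$$
Take $s$ from the pattern with the largest density. This gives the first inequality in
$$B_j(\nu)\le\sum_{e\in\mathcal P_j}\int f_\sigma\wedge f_{\sigma'}\le\sum_{e\in\mathcal P_j}Q_e\big(\nu_\sigma(\Theta_\sigma),\nu_{\sigma'}(\Theta_{\sigma'})\big).\tag{A.3}$$
The second holds because, by convexity, a likelihood ratio test between the two closest points has its largest error probabilities at those points. Hence $B_j(\nu)\le9^{2K+1}q_j$.

Conversely, the windows with $j$ in one residue class modulo $2K+1$ are disjoint. On each of them, let $\mu$ extend $\theta_e$ or $\theta_e+d_e$ with probability $1/2$ each, where $e$ attains $q_j$. Then $B_j(\nu)\ge\frac12(1-\varepsilon)^{2K+1}q_j$ on this class. Choose the best class. ∎

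### A.3. The linear program

**Lemma A.1.** *Uniformly in $A\le L$, $\min_\phi V(\phi)\le(1+o(1))\mathcal B_p(A)$. Tables within a factor $1+o(1)$ of the minimum can be computed in time $pL^{O(1)}$.*

*Proof.* By the minimax theorem for finite games, it suffices to find tables with the stated average risk for each prior $\nu$ on $(\mathbb A^\circ)^p$. Let
$$\nu^+=(1-1/L)\nu+(1/L)\,{\rm Unif}\big((\mathbb A^\circ)^p\big),\tag{A.4}$$
and, with $I=I_j$, put
$$F_s(u)=E_{\nu^+}\big[1\{\operatorname{sgn}\beta_j=s\}\exp(\beta_I^\top u-\beta_I^\top G\beta_I/2)\big].$$
These are the unnormalized posterior sign probabilities given $U_j^0=u$. There are $L^{O(1)}$ grid vectors, each with prior mass between $L^{-O(1)}\varepsilon^{|\theta|}$ and $\varepsilon^{|\theta|}$. So $\log F_s$ is within $O(\log L)$ of the best score with sign $s$. The maximizer of $F_s$ is therefore eligible and defines a table.

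Except with probability $e^{-\Omega(L^2)}$, we have $\|[U_j^0]-U_j^0\|_\infty\le2L^{-2}$. Since $\log F_s$ is $O(L^{3/2})$-Lipschitz, every $F_s$ then changes by a factor $1+o(1)$. So the table has error probability at most $(1+o(1))B_j(\nu^+)+e^{-\Omega(L^2)}$ under $\nu^+$. Passing to $\nu$ costs a factor $(1-1/L)^{-1}$. The additive term is negligible, because the pair $\{0,\mathbf 1_j\}$ gives
$$q_j\ge2\varepsilon\bar\Phi(\tau/2)=p^{-\vartheta-r/4+o(1)}.\tag{A.5}$$

For the computation, note that $R_j$ is linear in $\phi_j$ and depends on $\mu$ only through $\mu_{I_j}$. Its coefficients are integrals of bounded dimension. Riemann sums with $L^{O(1)}$ terms compute them up to relative error $o(1)$ plus absolute error $e^{-L^2}$.

Now $V(\phi)$ is the weight of a heaviest path in a layered graph. Layer $j$ lists the values of $\mu_{I_j}$, and edges join consistent values. The dynamic programming inequalities for this path make the minimization a linear program with $L^{O(1)}$ variables and constraints per layer.

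Using residue classes as above, any tables satisfy
$$\sum_j\max_\mu R_j(\phi_j,\mu)\le(2K+1)V(\phi).\tag{A.6}$$
Solve the program separately on blocks of $\lceil L\rceil$ consecutive $j$. If $\phi^*$ is a global minimizer, the block values add up to at most $V(\phi^*)$ plus the sum of $\max_\mu R_j(\phi^*_j,\mu)$ over windows that cross a cut. For the best offset, (A.6) bounds this excess by $O(V(\phi^*)/L)$. Trying all offsets takes time $pL^{O(1)}$. ∎

### A.4. Distant signals and the pilot estimate

In the rest of this appendix, the constants $C,C_1,C_2,m,m_1$ do not depend on $K$, nor on $A$ when $a=\infty$. Let $S$ be the support of $b$, let $\ell=\lceil p^{\vartheta/4}\rceil$, and let $\kappa=\vartheta+r+1$. By (A.5), $p^{-\kappa}=o(q_j)$.

**Lemma A.2.** *There are $m,C,c_1>0$ and an event $\mathcal E$, depending only on $(b,z)$ and of probability $1-O(p^{-\kappa})$, on which the following hold for all $j$.*

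1. *The interval $[j-\ell,j+\ell]$ contains at most $m$ points of $S$.*
2. *$\|\Pi_{I_j}z\|\le C\sqrt L$.*
3. *For all $v$ supported in $S$ and all $|i-j|\le\ell/2$,*
$$\big|w_i^\top(Xv+z)-x_i^\top(Xv_{[j-\ell,j+\ell]}+z)\big|\le p^{-c_1}(1+\|v\|_\infty).$$

*Proof.* The first claim fails with probability at most $p[(2\ell+1)\varepsilon]^{m+1}$. The second follows from $P(\chi^2_d>x)\le2^{d/2}e^{-x/4}$.

For the third, (C1) and (C2) give $|w_i^\top x_k|\le p^{-c'}$ when $|k-i|>\ell/2$, for some $c'\in(0,c)$. Let $T_i=\sum_{|k-i|>\ell/2}|w_i^\top x_k|b_k$. By (C2),
$$E\exp(p^{c'}T_i)\le\exp\{(e-1)p^{c'}\varepsilon\|X^\top w_i\|_1\}\le e^2.$$
So except with probability $e^{-\Omega(L^2)}$, we have $T_i\le L^2p^{-c'}$ and $|(w_i-x_i)^\top z|\le Lp^{-c}$ for all $i$. Replacing $w_i$ by $x_i$ on the at most $m$ nearby signals costs at most $mp^{-c}\|v\|_\infty$. ∎

**Lemma A.3.** *Under (C1)–(C3), there is a polynomial-time estimate $\tilde\beta$ such that, on $\mathcal E$ and for all $\mu$, $\tilde\beta$ is supported in $S$ and $\|\tilde\beta-\beta\|_\infty\le C_1\tau$.*

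*Proof.* Let $J$ and $J^+$ be the windows around $j$ of radii $k_1$ and $2k_1$, where $k_1$ is a large constant. Lemma A.2 and (C1) give, for $v$ supported in $S$,
$$\|W_J^\top(Xv+z)-G_{JJ^+}v_{J^+}\|_\infty\le C(k_1^{-\gamma}\|v\|_\infty+\sqrt L).\tag{A.7}$$
Also, any $d$ supported in $J^+$ with $|d|\le2m$ satisfies
$$|d_j|\le C(\|G_{JJ^+}d\|_\infty+k_1^{-\gamma}\|d\|_\infty).\tag{A.8}$$
Indeed, one of $2m+1$ consecutive rings around $j$, of width $\lfloor k_1/(2m+1)\rfloor$, misses the support of $d$. Apply (C3) to the support inside that ring and (C1) to the rest. In both displays, $C$ does not depend on $k_1$.

Suppose $\tilde\beta$ is supported in $S$ and $\|\beta-\tilde\beta\|_\infty\le M$. For each $j$, minimize $\|W_J^\top(Y-X\tilde\beta)-G_{JJ^+}u\|_\infty$ subject to $|u|\le m$ and $\|u\|_\infty\le M$. Then replace every $\tilde\beta_j$ by $\tilde\beta_j+u_j$. For large $k_1$, (A.7) and (A.8) bound the new error by $M/8+C_2\sqrt L$. If $M\ge8C_2\sqrt L$, this is at most $M/4$. Setting entries of size at most $M/4$ to zero then restores the hypothesis with $M/2$.

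Start from $\tilde\beta=0$ and $M=C(\|W^\top Y\|_\infty+\sqrt L)$, with $C$ large. This is valid by (A.7) and (A.8), applied at the largest entry of $\beta$. Stop when $M<8C_2\sqrt L$. There are $O(\log(2+\|W^\top Y\|_\infty))$ rounds, each solving $O(p)$ linear programs of bounded size. ∎

### A.5. Completion of the proof

If $a<\infty$, set $\tilde\beta=0$, $\chi=0$ and $C_1=a$, so that (2.4) holds in both cases. If $a=\infty$, we analyze the rule for any $A\in[8(C_1+1),L]$. Throughout, $q_j$ refers to the cap $A$. Fix $j$, and put $I=I_j$, $N=\{k:K<|k-j|\le\ell\}$ and $v=\beta-\tilde\beta$. We work on $\mathcal E$, conditionally on $\omega$.

*Step 1: folding.* Let $a=\infty$. We always have $|x-\chi(x)|<3A/4$. If $\chi(x)\ne0$, then $x-\chi(x)$ has the sign of $x$ and size at least $A/4$. So whenever $|x-\mu_k|\le C_1$, the number $\mu_k-\chi(x)$ lies in $\mathbb A_A$ and has the sign of $\mu_k$.

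Round these numbers to $\mathbb A^\circ$. They form a set $\mathcal M_k$ that depends only on $(\mu_k,\omega)$. It has one element, except for a set of $\omega$ of probability at most $8C_1/A$, where it may have two. If $a<\infty$, let $\mathcal M_k$ consist of the rounded value of $\mu_k$.

By Lemma A.2,
$$U_j=\tau G_{II}\theta+X_I^\top(z+Xv_N)+\xi,\qquad\|\xi\|_\infty=O(L^{-11/2}),\tag{A.9}$$
where $\theta_k=b_k\mu_k^*$ for some data-dependent $\mu^*\in\prod_{k\in I}\mathcal M_k$.

*Step 2: no signal in $N$.* Here $U_j-\xi$ is the local statistic $U_j^0$ under $\mu^*$. Given $(b,z)$, a shift by $\xi$ changes the Laplace density by a factor at most $\exp(L^4\|\xi\|_1)=1+o(1)$. So this case contributes at most
$$(1+o(1))\sum_{\mu^*\in\prod_{k\in I}\mathcal M_k}R_j(\phi_j,\mu^*)\tag{A.10}$$
to the error probability at $j$.

*Step 3: some signal in $N$.* We may assume that $u=[U_j]$ is within $2L^{-2}$ of $U_j$ in each entry, since this fails on $\mathcal E$ with probability $e^{-\Omega(L^2)}$. If the selected sign is wrong, eligibility gives a grid vector $\theta'=\theta+d$ with $\operatorname{sgn}\theta_j'\ne\operatorname{sgn}\theta_j$ whose score is within $\sqrt L$ of the maximum. By (A.9), for any grid vector $\theta+d$,
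$$\Lambda(\theta+d;u)-\Lambda(\theta;u)=\tau\langle Xd,z+Xv_N\rangle-\tfrac12\tau^2\|Xd\|^2-(|\theta+d|-|\theta|)\vartheta L+o(1).\tag{A.11}$$
Since $|\theta|\le m$ and $\|\Pi_I(z+Xv_N)\|\le C\sqrt L$, it follows that
$$\tfrac14\tau^2\|Xd\|^2+|\theta'|\vartheta L\le CL.$$
Thus $|d|\le m_1$ for a constant $m_1$. Also $\|d\|_\infty\le C$, trivially if $a<\infty$ and by (C3) otherwise.

Let $k_*=\lfloor K/(m_1+1)\rfloor$. For some $0\le i\le m_1$, the ring $\{k:ik_*<|k-j|\le(i+1)k_*\}$ misses the support of $d$. Put $J=\{k:|k-j|\le ik_*\}$. Use (A.11) to compare $\theta'$ with the grid vector $\theta'-d_J$. By (C1), the cross term $\tau d_J^\top G(v_N-\tau(d-d_J))$ is at most $Ck_*^{-\gamma}L$ in absolute value. So for large $K$,
$$\tau\langle Xd_J,z\rangle-\tfrac12\tau^2\|Xd_J\|^2-(|\theta'_J|-|\theta_J|)\vartheta L\ge-\vartheta L/2.\tag{A.12}$$

The left side is the logarithm of $\varepsilon^{|\theta_J'|}dP_{\theta_J'}/(\varepsilon^{|\theta_J|}dP_{\theta_J})$ at $\tau X\theta_J+z$. Fix the triple $(J,\theta_J,\theta_J')$. The probability that $b_J$ has the support of $\theta_J$ and that (A.12) holds is at most
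$$p^{\vartheta/2}\int\min\{\varepsilon^{|\theta_J|}dP_{\theta_J},\varepsilon^{|\theta_J'|}dP_{\theta_J'}\}\le p^{\vartheta/2}q_j.$$
This event is independent of $\{b_N\ne0\}$, which has probability at most $2\ell\varepsilon$. There are $L^{O(1)}$ triples. So this case contributes at most $L^{O(1)}p^{-\vartheta/4}q_j=o(q_j)$.

*Step 4: summation.* Pick one element from each $\mathcal M_k$. The terms (A.10) of those windows in which every $\mathcal M_k$ is a singleton then add up to at most $(1+o(1))V(\phi)$. A given window fails to be of this kind with probability $O(1/A)$ over $\omega$, and then has at most $2^{2K+1}$ terms. By (A.6), such windows contribute $O(V(\phi)/A)$ in expectation. Lemmas 2.2 and A.1 now give
$$\sup_\mu H_p(\hat\beta;\mu)\le(1+O(1/A)+o(1))\mathcal B_p(A),$$
where the term $O(1/A)$ is absent if $a<\infty$. Since $\mathcal B_p(A)\le\mathcal B_p(a)$, Lemma 2.2 gives the first display of the theorem. Keeping $A$ fixed gives (2.5). The running time follows from Lemmas A.1 and A.3. ∎

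## Appendix B: The explicit constants

### B.1. Three patterns rarely compete

Let $a<\infty$. For any family of patterns in $I_j$, we have a converse to (A.3):
$$B_j(\nu)\ge\sum_{e\in\mathcal P_j}\int f_\sigma\wedge f_{\sigma'}-C\sum_{\sigma,\sigma',\sigma''\text{ distinct}}\int f_\sigma\wedge f_{\sigma'}\wedge f_{\sigma''},\tag{B.1}$$
where both sums are restricted to the family. Indeed, at each $y$, the integrand of (A.2) is at least the largest pair term. Every other pair term is at most the third largest density in the family.

Put $J_\sigma(y)=\vartheta|\sigma|+r\operatorname{dist}^2(y,X\Theta_\sigma)$. Then $f_\sigma\le L^{O(1)}p^{-J_\sigma}$. So a triple term in (B.1) is at most $L^{O(1)}p^{-\rho_3}$, where
$$\rho_3=\min_y\max(J_\sigma,J_{\sigma'},J_{\sigma''})(y).$$
For every pair, $\max(J_\sigma,J_{\sigma'})\ge\rho_e$. This is immediate if $e$ is not regular, and otherwise follows from (2.2) and the triangle inequality.

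**Lemma B.1.** *If the three pairs formed by three patterns are regular, then $\rho_3$ strictly exceeds the smallest of their exponents.*

*Proof.* Otherwise (2.2) gives a point $y$ that, for each of the three pairs, lies within $t_e\sqrt{\varpi_e}$ of one set and within $(1-t_e)\sqrt{\varpi_e}$ of the other. Equality must hold in the triangle inequality. So the three vectors from $y$ to its projections are nonzero and point in pairwise opposite directions, which is impossible. ∎

### B.2. Proof of Theorem 2.2

Take $K$ so large that $|G_{jk}|>1/2$ implies $k\in I_j$. There are four kinds of pairs in (A.3).

- Pairs with $|\sigma'|\ge2$ contribute $O(\varepsilon^2)$.
- The two pairs $\{0,\pm\mathbf 1_j\}$ have $\varpi_e=1$ and $t_e=t$. By concavity of $Q_e(1,\cdot)$, they contribute at most $2Q_e(1,1/2)$.
- For $k\ne j$ with $|G_{jk}|>1/2$, two pairs $\{s\mathbf 1_j,s'\mathbf 1_k\}$ have $ss'G_{jk}>0$. For these, $\varpi_e=2(1-|G_{jk}|)$. Since $Q_e(u,v)\le(u+v)\varepsilon\bar\Phi(\tau\sqrt{\varpi_e}/2)$, together they contribute at most $2\varepsilon\bar\Phi(\tau\sqrt{\varpi_e}/2)$.
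- All other pairs of singletons have $\varpi_e\ge1$, so $\rho_e\ge\vartheta+r/4>rt^2$.

Summing over $j$ and using (2.3) gives the upper bound.

For the lower bound, take $a=1$ and independent uniform signs, and apply (B.1) to the patterns of size at most one. The bounds for the second and third kinds are now asymptotic equalities. All pairs in this family are regular, and the Gram matrices of its triples range over a compact set on which they remain regular. By Lemma B.1 and continuity, each triple term is at most $p^{-c'}$ times the largest $Q_e$ among its pairs, for a fixed $c'>0$. Each pair lies in at most $2K+1$ windows, so the triple terms add up to $o(M_p)$.

Finally, for $r>\vartheta$, the inequality $rt^2<2\vartheta$ is equivalent to $r/\vartheta<3+2\sqrt2$. ∎

### B.3. Proof of Theorem 2.3

**Lemma B.2.** *A Toeplitz design with (C1) satisfies (C3). For $a<\infty$, the set $\mathcal D$ is finite and nonempty, and its pairs have $|\sigma'|-|\sigma|\le1$.*

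*Proof.* Since $g_k\to0$, the spectral measure has no atoms, so every finite section of $G$ is positive definite. Any sequence of $k$-point sets has a subsequence along which each gap is constant or tends to infinity. The limiting submatrix is block diagonal with positive definite blocks. This proves (C3). In particular, $\varpi_e>0$ and $d_e$ is unique.

Suppose $|\sigma'|-|\sigma|\ge2$, and let $(\theta,\theta')$ be a closest pair. Choose $i$ with $\theta_i=0\ne\theta_i'$, and replace $(\theta_i,\theta_i')$ by $(-\theta_i',0)$. This preserves $\theta'-\theta$ and the total size, and reduces the difference in size by two. It strictly decreases (2.1), so $e$ is not a minimizer.

We have $\rho^*\le\vartheta+r/4$, so only pairs of bounded size matter. Suppose the joint support of such a pair $e$ has a gap of length $k$. Keep one side on which the two patterns differ, and call the resulting pair $e_1$. For each $t$, the expression in (2.1) for $e$ exceeds that for $e_1$, with the inherited labelling, by at least $t(1-t)(\vartheta-Ck^{-\gamma})$. So for large $k$ we have $\rho_e\ge\rho_{e_1}$, strictly if $e_1$ is regular. The infimum is therefore attained among the finitely many pairs without long gaps.

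If a minimizer $e$ had a long gap, $e_1$ would be a minimizer that is not regular. Its sizes would be $m-1$ and $m$, with $\rho^*=m\vartheta$. Then $e$ would have sizes $m$ and $m$, giving $\rho_e=m\vartheta+r\varpi_e/4>\rho^*$, a contradiction. ∎

Take $K$ larger than the diameters of the pairs in $\mathcal D$, and index the generic window by $0$. Each $e\in\mathcal D$ has exactly $h_e$ translates in $\mathcal P_0$. The $2K$ boundary coordinates are negligible. Once the limits are shown to exist, Theorem 2.1 shows that they are positive and finite.

*Case (i), lower bound.* Fix a stationary $\nu$. By Lemma B.1, every triple has $\rho_3>\rho^*$, so the triple terms in (B.1) are negligible. A minimum of integrals is at least the integral of the minimum, so
$$\int f_\sigma\wedge f_{\sigma'}\ge(1-\varepsilon)^{2K+1}\int Q_e(u_e,v_e)\,d\mathsf m.$$
By (2.3) and Fatou's lemma, this is at least $(\mathcal H_e(\nu)-o(1))Q_e$.

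*Case (i), upper bound.* Take a nearly optimal prior for $\mathcal B_p(a)$, extend it arbitrarily to $\mathbb Z$, and average its shifts by $j=K+1,\dots,p-K$ to get $\bar\nu_p$. By concavity of the Bayes error, $\mathcal B_p(a)\le(1+o(1))pB_0(\bar\nu_p)$. Every subsequence has a further subsequence along which $\bar\nu_p$ converges weakly to a stationary law $\nu$. By (A.3), it suffices to show that, for $e\in\mathcal D$,
$$\limsup\ Q_e^{-1}\int f_\sigma\wedge f_{\sigma'}\le\mathcal H_e(\nu).\tag{B.2}$$

Write $t=t_e$ and $\Delta=\tau\sqrt{\varpi_e}$, and put
$$\psi(y)=\langle y-X\theta_e,Xd_e\rangle/\varpi_e,\qquad y^\perp=y-\psi(y)Xd_e.$$
Then $\psi\le0$ on $X\Theta_\sigma$ and $\psi\ge1$ on $X\Theta_{\sigma'}$. Under each $P_\theta$, the variable $\Delta\psi(y)$ is normal with variance one and independent of $y^\perp$.

For a bounded continuous function $\lambda$, decide for $\sigma'$ when $\Delta\psi(y)\ge t\Delta+\lambda(y^\perp)/\Delta$. Uniformly over $\theta\in\Theta_\sigma$, the error probability is
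$$E\,\bar\Phi\big(\Delta(t-\psi(X\theta))+\lambda(y^\perp)/\Delta\big)\le(e^{-t\lambda(X\theta)}+o(1))\,\bar\Phi(t\Delta).$$
Indeed, if $\psi(X\theta)\le-1/\Delta$, the left side is $o(\bar\Phi(t\Delta))$. Otherwise $y^\perp-X\theta\to0$ in probability, and Mills' ratio applies. In the same way, the error probability at $\theta'\in\Theta_{\sigma'}$ is at most
$$(e^{(1-t)\lambda(X(\theta'-d_e))}+o(1))\,\bar\Phi((1-t)\Delta).$$

Now $\varepsilon^{|\sigma|}\bar\Phi(t\Delta)\sim(1-t)Q_e$ and $\varepsilon^{|\sigma'|}\bar\Phi((1-t)\Delta)\sim tQ_e$. By weak convergence, the left side of (B.2) is at most
$$\int\big[(1-t)u_ee^{-t\lambda}+tv_ee^{(1-t)\lambda}\big]\,d\mathsf m.$$
The pointwise infimum of the integrand is $u_e^{1-t}v_e^t$, at $\lambda=\log(u_e/v_e)$. Truncating this function and approximating it by continuous ones proves (B.2).

*Case (ii).* Here $\rho^*=m\vartheta$. Replacing $\nu$ by the mixture $\nu^+$ of (A.4) lowers each $B_j$ by at most a factor $1-1/L$, so we may use such priors. They satisfy $\log f_\sigma=-LJ_\sigma+O(\log L)$ on bounded sets. Let $\hat\sigma$ minimize $J_\sigma(y)$.

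Under $P_\theta$ we have $y=X\theta+Z/\tau$, with $Z$ standard normal. The gradient of $J_\sigma$ is $2r(y-\pi_\sigma y)$, where $\pi_\sigma$ projects onto $X\Theta_\sigma$. It is Lipschitz, so
$$\tau J_\sigma(y)=\tau J_\sigma(X\theta)+\langle\nabla J_\sigma(X\theta),Z\rangle+O(\|Z\|^2/\tau).\tag{B.3}$$
The gradients for two different patterns differ by at least $2r\sqrt{\varpi_e}$. So with probability $1-o(1)$, uniformly in $\theta$, any two values $J_\sigma(y)$ differ by at least $L^{-3/4}$. Any two densities $f_\sigma(y)$ then differ by a factor at least $\exp(L^{1/4}/2)$. In particular, the Bayes rule selects $\hat\sigma_0$.

Split the Bayes error according to the true pattern $\sigma$. Patterns of size above $m$ contribute $O(\varepsilon^{m+1})$. If $|\sigma|<m$, an error implies $f_\sigma\le3^{2K+1}f_{\sigma''}$ for some other pattern $\sigma''$. There are two possibilities.

- If $|\sigma''|\ne m$, the contribution is $O(Q_e)$ with $e=\{\sigma,\sigma''\}$. This is $o(\varepsilon^m)$, because $e$ is regular or has $\rho_e>\rho^*$.
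- If $|\sigma''|=m$, the contribution is $\int f_{\sigma''}\,(f_\sigma/f_{\sigma''})\,1\{f_\sigma/f_{\sigma''}\le3^{2K+1}\}$. This is $o(\varepsilon^m)$ by the separation just proved.

Hence, uniformly in $\nu$,
$$B_0(\nu^+)=\varepsilon^m\Big[\int\Xi_\tau\,d\nu+o(1)\Big],\qquad \Xi_\tau(\mu)=\sum_{V\subset I_0,\,|V|=m}P_{\mu_V}\big(\hat\sigma_0\ne\operatorname{sgn}(\mu_V)_0\big).$$
Cut into blocks of fixed length $k$, and conversely repeat a best block periodically. This gives
$$\frac{\mathcal B_p(a)}{p\varepsilon^m}=\max_\mu\frac1k\sum_{j=1}^k\Xi_\tau(\mu_{j+\cdot})+O(1/k)+o(1).\tag{B.4}$$
The same argument shows that this maximum is within $O(1/k)$ of the supremum of $\int\Xi_\tau\,d\nu$ over stationary $\nu$.

We show that the maximum converges as $\tau\to\infty$. Put
$$u_{V,\sigma}=\big[1+\tau\{J_\sigma(X\mu_V)-\min_{\sigma''}J_{\sigma''}(X\mu_V)\}\big]^{-1}\in[0,1].$$
By (B.3), $\Xi_\tau(\mu)=\Psi(\mu,u)+o(1)$ uniformly, where $\Psi$ is obtained by dropping the remainder and does not depend on $\tau$. Ties have probability zero, so $\Psi$ is continuous on the compact set where $\max_\sigma u_{V,\sigma}=1$ for all $V$.

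Approximate $\Psi$ uniformly by a polynomial. By the Tarski–Seidenberg theorem, the corresponding maximum is a bounded semialgebraic function of $\tau$. Such a function is eventually monotone, and so converges [Bochnak, Coste and Roy (1998), Chapter 2]. Thus the maximum in (B.4) converges for each $k$, and so does $\mathcal B_p(a)/(p\varepsilon^m)$.

To bracket the limit, let $\theta\in\Theta_{\sigma'}$ with $|\sigma'|=m$, so that $J_{\sigma'}(X\theta)=\rho^*$. If $e=\{\sigma,\sigma'\}$ is not a minimizer, then $J_\sigma(X\theta)\ge\rho_e>\rho^*$, and $P_\theta(\hat\sigma=\sigma)\to0$. If it is a minimizer, it is not regular and $|\sigma|=m-1$. Then
$$J_\sigma(X\theta)=\rho^*-\vartheta+r\operatorname{dist}^2(X\theta,X\Theta_\sigma).$$
Fix $\eta>0$. If the squared distance exceeds $\vartheta/r+\eta$, then $P_\theta(\hat\sigma=\sigma)\to0$. If it is at most $\vartheta/r-\eta$, this probability tends to one, because at most one pattern can have $J<\rho^*$ at a given point. Both limits are uniform in $\theta$. So $F(\vartheta/r-\eta)\le C^*\le F(\vartheta/r+\eta)$.

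*Case (iii).* This follows from (i), (ii), Lemma B.2 and (2.5). ∎

### B.4. Proof of Corollary 2.1

Let $f$ be the spectral density, and let $E$ denote the average over frequencies. For every pair, $d_e$ has an entry of size at least one. So Cauchy–Schwarz gives $\varpi_e\ge1/E(1/f)$. By Jensen's inequality,
$$2(1-g_1)E(1/f)=E|1-e^{ix}|^{2-2\varphi}\cdot E|1-e^{ix}|^{2\varphi}\le2.$$
Hence $\varpi_e\ge1-g_1$.

If some $e\in\mathcal D$ is not regular, then $r(1-g_1)\le r\varpi_e\le\vartheta$. The pair $\{\mathbf 1_0,\mathbf 1_1\}$ then has exponent $\vartheta+r(1-g_1)/2<2\vartheta$. This forces $m=1$, and hence $r\le\vartheta$. The displayed formula follows from Theorem 2.2 and Mills' ratio. ∎

## Appendix C: Proof of Theorem 2.4

A model with Gram matrix $G_1+G_2$ is equivalent, by sufficiency, to two independent models with Gram matrices $G_1$ and $G_2$. So increasing the Gram matrix in the semidefinite order cannot increase a Bayes or minimax risk. This gives the upper bound.

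For the lower bound, (2.5) lets us assume $a<\infty$. Let $B_j$ refer to $G^0$, and start from the block prior of Section A.2. Put each index in a reserved set $R$ independently with probability $p^{-c/2}$. For $k\in R$, replace $\tau\mu_k$ by an independent $N((1+a)\tau/2,1/L)$ variable. All these variables lie in $[\tau,a\tau]$ except with probability $e^{-\Omega(L^2)}$, which is negligible. Let $T=R\cap S$.

If $I=I_j$ misses $R$, reveal $R$, $T$ and the entries of $\beta$ outside $R\cup I$. Integrating out $\beta_T$ leaves a Gaussian model for $\beta_I$ with Gram matrix $\Sigma_T(G)_{II}$, where
$$\Sigma_T(G)=G-G_{\cdot T}(G_{TT}+L\,{\rm Id})^{-1}G_{T\cdot}.$$
Equivalently,
$$d^\top\Sigma_T(G)d=\min_{\operatorname{supp}v\subset T}\{(d-v)^\top G(d-v)+L\|v\|^2\}.$$
So $\Sigma_T(G^0)\preceq G^0$, and $\Gamma=\Sigma_T(G)-\Sigma_T(G^0)$ is positive semidefinite. Define
$$\delta_k=\frac1{L+\Sigma_{T\setminus k}(G^0)_{kk}}-\frac1{L+\Sigma_{T\setminus k}(G)_{kk}}\ge0.$$
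By the Schur complement formula,
$$\sum_{k\in T}\delta_k=\operatorname{tr}\big[(G^0_{TT}+L\,{\rm Id})^{-1}-(G_{TT}+L\,{\rm Id})^{-1}\big]\le\operatorname{rank}(G-G^0).$$
The variable $\delta_k$ is independent of the event $\{k\in T\}$, which has probability $\varepsilon p^{-c/2}$. Hence $p^{-1}\sum_kE\delta_k\le p^{-c/2}$.

If $k\notin T$ and $\delta_k\le p^{-c/4}$, then $\Gamma_{kk}\le2(L+1)^2p^{-c/4}$. By Markov's inequality and $\Gamma\succeq0$, all but an expected fraction $o(1)$ of the windows have the following three properties.

- The window lies in one block and misses $R$.
- Its block has no signal outside the window.
- $\Sigma_T(G)_{II}\preceq G^0_{II}+p^{-c/5}{\rm Id}$.

For such a window, the conditional prior of $\beta_I$ is the one induced by $\nu$. The data are no more informative than the local model for $G^0$ together with an independent observation from $N(p^{-c/10}\beta_I,{\rm Id})$. On the ball of radius $L$, the density of this extra observation is $1+o(1)$ times the standard normal density, uniformly in $\beta_I$. So the conditional Bayes error is at least $(1-o(1))B_j(\nu)$.

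Finally, Lemma 2.2 and the Toeplitz structure give $B_j(\nu)=O(\mathcal B_p(a)/p)$ for all $j$ and $\nu$. The discarded windows therefore cost $o(\mathcal B_p(a))$. Taking the supremum over $\nu$ and applying Theorem 2.1 to $G^0$ completes the proof. ∎
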